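\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}

\title{The transposition diameter of strings, via a random reconnection of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block transposition exchanges two adjacent factors of a string. We prove that a string of length $n$ on $k$ letters can be turned into any of its rearrangements with at most $n/2+O(k^{1/3}n^{2/3}+n^{10/11})$ block transpositions. The transposition diameter of strings is therefore asymptotic to $n/2$ whenever $2\le k=o(n)$. This was known for two letters, while the general upper bound was $2n/3$.

The same method gives the asymptotic distance between two random strings, with its constant. It also shows that on $n^{o(1)}$ letters the Bafna--Pevzner lower bound is exact up to $o(n)$ for every pair of strings. The diameter problem for permutations, where $k=n$, remains open.

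\medskip
\noindent{\bf Keywords:} Block transpositions, diameter, products of $3$-cycles, random strings.
\end{abstract}

\section{Introduction.}

A \emph{block transposition} replaces a string $UVWZ$ by $UWVZ$. In terms of a hand of cards, one lifts out a packet and puts it back elsewhere. If $Y$ is a rearrangement of $X$, the least number of block transpositions leading from $X$ to $Y$ is the \emph{transposition distance} $d(X,Y)$. Its maximum over strings of length $n$ on at most $k$ letters is the \emph{transposition diameter} $D_k(n)$.

This distance comes from the comparison of genomes. It was introduced by Bafna and Pevzner~\cite{BP} for permutations, that is, for strings without repeated letters. It is NP-hard to compute, both for permutations~\cite{BFR} and over a finite alphabet~\cite{RSW}. For the diameter of permutations one knows, for $n\ge 12$, that
\begin{equation}\label{eq:perm}
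\left\lfloor \frac{n+1}{2}\right\rfloor+1\;\le\; D_n(n)\;\le\;\left\lfloor\frac{2n-2}{3}\right\rfloor .
\end{equation}
The lower bound comes from~\cite{MWD,EH}. The upper bound is due to Eriksson, Eriksson, Karlander, Svensson and W\"astlund~\cite{EEKSW}, whose conjectured value has leading term $n/2$. It was recently lowered by one for $n\equiv 1 \pmod 3$, $n\ge16$~\cite{SKRW}.

At the other extreme, Christie and Irving~\cite{CI} solved the case of two letters:
\begin{equation}\label{eq:binary}
D_2(n)=\lfloor n/2\rfloor .
\end{equation}
Larger alphabets were studied by Radcliffe, Scott and Wilmer~\cite{RSW}. To our knowledge, the leading term of $D_k(n)$ has not been determined for any $k\ge3$, and~\eqref{eq:perm} and~\eqref{eq:binary} only place it between $n/2$ and $2n/3$.

We close this gap as soon as the average multiplicity $n/k$ of a letter tends to infinity, however slowly. Our main result (Theorem~\ref{thm:main}) is that, uniformly for $2\le k\le n$,
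\begin{equation}\label{eq:main}
D_k(n)=\frac n2+O\big(k^{1/3}n^{2/3}+n^{10/11}\big).
\end{equation}

A block transposition amounts to multiplying a long cycle by a $3$-cycle, and $n/2$ such factors are always about enough. The difficulty is that a factor can be used only when its three points lie in the right cyclic order. We show that this restriction costs almost nothing if the multiplier is arbitrary and the starting order is random. We then use the repeated letters to divide the cards into layers that can be treated one after the other. A single random reconnection, which costs $o(n)$ moves, provides a random starting order for every layer.

The method also gives information on individual pairs. Let $b(X,Y)$ be the odd cycle bound of~\cite{BP}, minimised over all ways of matching equal letters of $X$ and $Y$. We prove (Theorem~\ref{thm:exact}) that
\begin{equation}\label{eq:exact}
d(X,Y)=b(X,Y)+O\Big(n\,\frac{\log k}{\log n}\Big).
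\end{equation}
For permutations, in contrast, the distance can be $11/8$ times this bound~\cite{SKW}. From~\eqref{eq:exact} we determine, for fixed $k$, which letter frequencies give a diameter asymptotic to $n/2$. From~\eqref{eq:main} we deduce that the distance between a random string of entropy $H$ per letter and a random rearrangement of it is asymptotic to $Hn/(2\log n)$.

\medskip
\noindent{\bf Permutations.} Our results do not improve~\eqref{eq:perm}. For permutations, they show that $1/2$ is the exact constant for sorting up to any displacement $w$ with $w\to\infty$ and $w=o(n)$ (Corollary~\ref{cor:approx}).

\medskip
\noindent{\bf Conventions.} Permutations are composed from right to left, and logarithms are natural. The letter $C$ denotes an absolute constant, which may change from line to line.

\section{Strings and cyclic orders.}

\subsection{Cards and realisations.}

Let $V$ be a finite set, whose elements we call \emph{cards}. A \emph{cyclic order} on $V$ is a permutation $P$ of $V$ with a single cycle, and an \emph{arc} is a sequence of consecutive cards of this cycle. A \emph{move} cuts $P$ into three nonempty arcs and replaces $(A_1A_2A_3)$ by $(A_1A_3A_2)$. We write $d(P,Q)$ for the least number of moves between two cyclic orders.

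Given a string $X$ of length $n$, let $\bar X$ be the cyclic word of length $N=n+1$ obtained by appending a new letter $\#$. Block transpositions of $X$ correspond exactly to moves on $\bar X$: the two arcs that do not contain $\#$ are the exchanged factors.

\begin{definition}
A \emph{realisation} of $(X,Y)$ consists of a set of $N$ cards, each bearing a letter, and two cyclic orders $P$ and $Q$ on this set which spell $\bar X$ and $\bar Y$.
\end{definition}

Choosing a realisation amounts to matching each position of $\bar X$ with a position of $\bar Y$ bearing the same letter. A sequence of moves on words lifts to cards, and conversely. Hence $d(X,Y)$ is the minimum of $d(P,Q)$ over all realisations.

\subsection{Regluing at three points.}

The next lemma is standard in this subject; see~\cite{MM,SKRW}. The same computation describes the gluing and slicing of three half-edges in a one-face map~\cite[Lemmas 1 and 2]{Cha}.

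\begin{lemma}\label{lem:move}
Let $P$ be a cyclic order and $\tau=(a\,b\,c)$. If $a,b,c$ appear in this cyclic order in $P$, then $P\tau$ is the result of the move that cuts $P$ after $a$, $b$ and $c$. Otherwise $P\tau$ has three cycles.
\end{lemma}
\begin{proof}
Suppose that $P=(A_1A_2A_3)$, where the three arcs end with $a,b,c$. Then $P\tau$ sends $a,b,c$ to the first cards of $A_3,A_1,A_2$, so $P\tau=(A_1A_3A_2)$. For the opposite orientation, $P\tau^{-1}$ sends $a,b,c$ to the first cards of $A_1,A_2,A_3$, which closes each arc on itself.
\end{proof}

In the first case we say that $\tau$ is \emph{applicable} to $P$. For permutations $s,s'$ of $V$, let $c(s)$ be the number of cycles of $s$, and let $h(s,s')$ be the number of cards on which $s$ and $s'$ differ. The metric $h$ is invariant under inversion and under multiplication on either side. We also set
$$
\|s\|=\sum_{\gamma\text{ cycle of }s}\left\lfloor\frac{|\gamma|}{2}\right\rfloor=\frac{|V|-c_{\rm odd}(s)}{2},
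$$
where $c_{\rm odd}$ counts cycles of odd length, fixed points included. Multiplying by a $2$-cycle splits one cycle or merges two, and so changes $\|s\|$ by at most one. Therefore
\begin{equation}\label{eq:lip}
\big|\,\|s\|-\|s'\|\,\big|\le h(s,s').
\end{equation}

We shall use two known lemmas, whose short proofs we include.

\begin{lemma}[see \cite{BP}]\label{lem:bounds}
Two cyclic orders satisfy $\|P^{-1}Q\|\le d(P,Q)\le h(P,Q)$.
\end{lemma}
\begin{proof}
A move multiplies $P^{-1}Q$ by a $3$-cycle, which replaces at most three cycles by at most three others. Since $c_{\rm odd}$ has the parity of $|V|$, it changes by at most $2$. This proves the first inequality.

For the second one, cut $P$ after each card on which it differs from $Q$. The order $Q$ consists of the same $h(P,Q)$ arcs, and these can be put in place one at a time.
\end{proof}

The \emph{Bafna--Pevzner bound} $b(X,Y)$ is the minimum of $\|P^{-1}Q\|$ over all realisations of $(X,Y)$. It satisfies $b(X,Y)\le d(X,Y)$ and $b(X,Y)\le N/2$.

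\begin{lemma}[see \cite{CI}]\label{lem:runs}
Let $S$ be a set of letters. A block transposition changes by at most one the number of maximal runs of letters of $S$ in a string.
\end{lemma}
\begin{proof}
In $\bar X$, the number of adjacent pairs with exactly one letter in $S$ is twice the number of runs. A move replaces only three adjacent pairs.
\end{proof}

\subsection{Allowing several cycles.}

It will be convenient to pass through permutations that are not cyclic orders, and to pay for their repair.

\begin{definition}
For any two permutations $s,s'$ of $V$, we let
$$
\delta(s,s')=\min_{P,Q}\big\{h(s,P)+d(P,Q)+h(Q,s')\big\},
$$
where $P$ and $Q$ range over the cyclic orders on $V$.
\end{definition}

Since $d\le h$ on cyclic orders, $\delta$ satisfies the triangle inequality and coincides with $d$ on cyclic orders. It is $1$-Lipschitz for $h$ in each argument. Moreover,
\begin{equation}\label{eq:trivial}
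\delta(s,s')\le 2|V|\qquad\text{and}\qquad \delta(s,s)\le 2c(s).
\end{equation}
The second inequality holds because the cycles of $s$ can be joined into one by changing at most one value in each.

If $A\subseteq V$ is nonempty, let $s_A$ be the permutation of $A$ obtained by erasing the other cards from the cycles of $s$. We regard permutations of $A$ as permutations of $V$ that fix $V\setminus A$.

\begin{lemma}\label{lem:lift}
For every permutation $\theta$ of $A$, we have
$\delta(s,s\theta)\le\delta(s_A,s_A\theta)+2c(s)$,
where the right-hand side uses the function $\delta$ of the set $A$.
\end{lemma}
\begin{proof}
Assume first that every cycle of $s$ meets $A$. For any permutation $\varphi$ of $A$, every cycle of $s\varphi$ then meets $A$, and $(s\varphi)_A=s_A\varphi$. So the mapping $s_A\varphi\mapsto s\varphi$ sends cyclic orders to cyclic orders. It preserves $h$, and by Lemma~\ref{lem:move} it sends moves to moves. Hence $\delta(s,s\theta)\le\delta(s_A,s_A\theta)$.

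In general, insert all the cycles that avoid $A$ into one cycle that meets $A$. This changes at most $c(s)$ values of $s$, and as many values of $s\theta$, and it does not change $s_A$.
\end{proof}

\section{Making the $3$-cycles applicable.}

In this section a permutation $\theta$ is fixed, and we estimate the cost of multiplying a \emph{random} permutation by $\theta$.

\subsection{Nests.}

Spending one move to make other $3$-cycles applicable is a classical device~\cite{BP,EH}. We need a pattern in which one such move serves an unbounded number of them.

\begin{definition}
Disjoint $3$-cycles $\tau_i=(a_i\,b_i\,c_i)$, $1\le i\le M$, form a \emph{nest of size $M$} in a cyclic order if there are two disjoint arcs $I$ and $J$, containing none of the $c_i$, such that $I$ contains $a_1,\dots,a_M$ in this order and $J$ contains $b_M,\dots,b_1$ in this order.
\end{definition}

\begin{lemma}\label{lem:nest}
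The $3$-cycles $\tau_1,\dots,\tau_M$ of a nest can be applied one after the other, following at most one preparatory move.
\end{lemma}
\begin{proof}
The preparatory move puts $J$ just after $I$. We then have an arc containing $a_1,\dots,a_M,b_M,\dots,b_1$ in this order, and none of the $c_i$. In particular $\tau_1$ is applicable. The corresponding move does not cut the arc that starts after $a_1$ and ends with $b_1$. This arc has the same property for $\tau_2,\dots,\tau_M$, and we conclude by induction.
\end{proof}

The probability that there is no nest decays faster than exponentially:

\begin{lemma}\label{lem:prob}
Fix $r\ge1$ disjoint $3$-cycles on $V$ and an integer $M\ge1$, and let $x=(M^2/r)^{1/3}$. In a uniformly random cyclic order on $V$, the probability that no $M$ of these $3$-cycles form a nest is at most $(34x)^{r/2}$.
\end{lemma}
\begin{proof}
We may assume that $34x<1$, and in particular that $r\ge2$. Generate the cyclic order by placing the cards at independent uniform points of a circle. Divide the circle into $G=\lceil 1/x\rceil$ equal sectors, so that $1/x\le G\le 2/x$. Write each $3$-cycle in a fixed way as $(a\,b\,c)$, and call it \emph{spread} if its cards fall in three different sectors.

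The $3$-cycles fail to be spread independently, each with probability at most $3/G\le3x$. The probability that at least $r/2$ of them fail is thus at most $2^r(3x)^{r/2}=(12x)^{r/2}$.

Now condition on the sector of every card, and suppose that $r'>r/2$ of the $3$-cycles are spread. Group them according to the sector $I$ of $a$ and the sector $J$ of $b$, and let $r_{IJ}$ be the sizes of the groups. In each group, comparing the order of the $a$'s with the order of the $b$'s gives a uniform permutation of length $r_{IJ}$. These permutations are independent, because they depend on disjoint sets of cards. A decreasing subsequence of length $M$ in any of them gives a nest.

We use the classical bound $M^{2j}$ on the number of permutations of length $j$ without such a subsequence. Indeed, such a permutation is a union of fewer than $M$ increasing subsequences, and it is determined once each position and each value has been assigned to one of them. The multinomial theorem gives $r'!/\prod r_{IJ}!\le G^{2r'}$. Hence the conditional probability that there is no nest is at most
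$$
\frac{M^{2r'}}{\prod r_{IJ}!}\le\frac{(MG)^{2r'}}{r'!}\le\Big(\frac{eM^2G^2}{r'}\Big)^{r'}\le(8ex)^{r'}\le(22x)^{r/2}.
$$
Finally $(12x)^{r/2}+(22x)^{r/2}\le(34x)^{r/2}$, since $r\ge2$.
\end{proof}

\subsection{Products of disjoint $3$-cycles.}

Once a nest has been selected and applied, the cyclic order is no longer uniform. However, the bound of Lemma~\ref{lem:prob} is small enough to be summed over all the orders that we may later reach.

\begin{proposition}\label{prop:disjoint}
Let $\alpha$ be a product of $T$ disjoint $3$-cycles on a set of $K$ cards, and let $s$ be a uniformly random permutation of this set. Then
$\E\,\delta(s,s\alpha)\le T+CK^{9/10}$.
\end{proposition}
\begin{proof}
By~\eqref{eq:trivial} we may assume that $K$ is large. Let $M=\lceil K^{1/9}\rceil$ and $u=\lfloor2K^{8/9}\rfloor$. For a subset $F$ of the $T$ given $3$-cycles, let $\alpha_F$ be their product. We say that $s$ is \emph{good} if the following two conditions hold.
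\begin{itemize}
\item[(a)] We have $c(s)\le K^{8/9}$.
\item[(b)] Let $F$ be any subset with $T-|F|\ge K^{9/10}$, and let $\rho$ be any permutation moving at most $u$ cards. If $\rho s\alpha_F$ is a cyclic order, then some $M$ of the $3$-cycles outside $F$ form a nest in it.
\end{itemize}

We first bound the probability that $s$ is not good. Since $\E\,c(s)\le1+\log K$, condition (a) fails with probability at most $(1+\log K)K^{-8/9}$.

For fixed $F$ and $\rho$, the permutation $\rho s\alpha_F$ is uniform. Conditionally on being a cyclic order, it is a uniform cyclic order, so Lemma~\ref{lem:prob} applies with $r=T-|F|$. Given $r\ge K^{9/10}$, there are at most $(eK/r)^r$ choices for $F$, and at most $\binom Ku u!\le K^u\le2^r$ choices for $\rho$. Hence (b) fails with probability at most
$$
\sum_{r\ge K^{9/10}}\left[\frac{2eK}{r}\,\sqrt{34}\,\Big(\frac{M^2}{r}\Big)^{1/6}\right]^r .
$$
The bracket is $O(K^{\frac1{10}+\frac1{27}-\frac3{20}})=O(K^{-7/540})$, so it is at most $1/2$, and the sum is at most $2^{1-K^{9/10}}$. By~\eqref{eq:trivial}, the permutations that are not good contribute $O(K^{1/9}\log K)$ to the expectation.

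Now let $s$ be good. Choose a cyclic order $P$ with $h(s,P)\le c(s)$. Then $P=\rho s\alpha_F$, where $F$ is empty and $\rho$ moves at most $K^{8/9}$ cards. As long as $T-|F|\ge K^{9/10}$, we use (b) to find a nest in the current order $R=\rho s\alpha_F$, and we apply it by Lemma~\ref{lem:nest}.

The preparatory move replaces $R$ by $R\tau=(R\tau R^{-1})R$ for some $3$-cycle $\tau$. It therefore multiplies $\rho$ on the left by a $3$-cycle. The next $M$ moves add $M$ elements to $F$. There are at most $T/M\le K^{8/9}/3$ rounds, so $\rho$ never moves more than $u$ cards, and (b) can be used at every round.

The procedure stops at a cyclic order $Q$ such that $d(P,Q)\le T+K^{8/9}/3$ and $h(Q,s\alpha)\le u+3K^{9/10}$. Thus $\delta(s,s\alpha)\le T+CK^{9/10}$.
\end{proof}

\subsection{Arbitrary permutations.}

Everything that follows rests on the next lemma.

\begin{lemma}[The random start lemma]\label{lem:random}
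Let $\theta$ be any permutation of a set of $K$ cards, and let $s$ be a uniformly random permutation of this set. Then
$$
\E\,\delta(s,s\theta)\le\|\theta\|+CK^{9/10}.
$$
\end{lemma}
\begin{proof}
We claim that $\theta=\alpha_1\alpha_2\alpha_3\alpha_4\beta$, where $\beta$ is the identity or a $2$-cycle, each $\alpha_i$ is a product of disjoint $3$-cycles, and the total number of these $3$-cycles is at most $\|\theta\|$.

Apply the identity $(x_1\dots x_{2j})=(x_1\dots x_{2j-1})(x_{2j-1}\,x_{2j})$ to the cycles of even length. This gives $\theta=\theta'\theta''$, where $\theta'$ has only odd cycles, $\theta''$ is a product of disjoint $2$-cycles, and $\|\theta'\|+\|\theta''\|=\|\theta\|$. Since $(a\,b)(c\,d)=(a\,b\,c)(b\,c\,d)$, we can write $\theta''=\alpha_3\alpha_4\beta$ with at most $\|\theta''\|$ cycles of length three.

Next, consider the $3$-cycles $(2i-2\;\,2i-1\;\,2i)$ for $1\le i\le j$. Multiply those with $i$ odd, which are disjoint, and then those with $i$ even, which are also disjoint. Each factor merges three different cycles of the product of the previous ones, so the result is a cycle of length $2j+1$. By conjugation, every cycle of this length has such a factorisation. Hence $\theta'=\alpha_1\alpha_2$ with $\|\theta'\|$ cycles of length three, which proves the claim.

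Each of $s$, $s\alpha_1$, $s\alpha_1\alpha_2$ and $s\alpha_1\alpha_2\alpha_3$ is uniform. We apply Proposition~\ref{prop:disjoint} four times and use the triangle inequality. The factor $\beta$ adds at most $2$.
\end{proof}

\section{Iterating over layers.}

\subsection{A first example: rectangular arrays.}

Suppose that $\bar X$ and $\bar Y$ are each written in $K$ rows of length $L$, and that corresponding columns of the two arrays contain the same letters. We can then choose a realisation in which each card stays in its column. To go from $P$ to $Q$, we correct the connections between the first two columns, then those between the second and the third, and so on. Each correction is a multiplication by a permutation of $K$ cards.

The connections from the last column back to the first can be changed freely at a cost of order $K$. If we choose them at random, every correction starts from a uniform permutation, and costs at most about $K/2$ moves by Lemma~\ref{lem:random}. These $L-1$ uniform permutations are strongly dependent, but this is harmless because we only add expectations. The total is at most about $KL/2$ when $K$ and $L$ are large.

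\subsection{Height functions.}

We now carry out this plan, allowing some of the cards to be out of line.

\begin{definition}
Let $P,Q$ be cyclic orders on $V$, and let $\eta:V\to\{1,\dots,L\}$ be a function, called the \emph{height}. A card $x$ is \emph{regular} if
$$
\eta(Px)=\eta(Qx)=\eta(x)+1,
$$
and it is \emph{defective} otherwise.
\end{definition}

\begin{proposition}\label{prop:layers}
Let $P,Q$ be cyclic orders on $N$ cards. If some height function with $L\le2N^{1/11}$ has $f$ defective cards, then
$$
d(P,Q)\le\|P^{-1}Q\|+3f+CN^{10/11}.
$$
\end{proposition}
\begin{proof}
Let $D$ be the set of defective cards. It is nonempty, since it contains the cards of maximal height. Let $A_t$ be the set of regular cards of height $t$, and let $\theta=P^{-1}Q$. If $x$ and $\theta x$ are both regular, they have the same height, because
$$
\eta(\theta x)+1=\eta(P\theta x)=\eta(Qx)=\eta(x)+1.
$$

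Keep the cycles of $\theta$ that avoid $D$. In the other cycles, delete the defective cards, and close each maximal run of regular cards into a cycle of its own. Each resulting cycle lies in a single set $A_t$. Their product is therefore $\theta_1\cdots\theta_L$, where $\theta_t$ is a permutation of $A_t$. This product agrees with $\theta$ outside $D\cup\theta^{-1}(D)$, and $\sum_t\|\theta_t\|\le\|\theta\|$.

Let $\rho$ be a uniformly random permutation of $D$, and set
$$
s_t=P\rho\,\theta_1\cdots\theta_t\qquad(0\le t\le L).
$$
The factors $\rho,\theta_1,\dots,\theta_L$ act on disjoint sets. Hence $h(P,s_0)\le f$ and $h(s_L,Q)\le2f$, so that
\begin{equation}\label{eq:chain}
d(P,Q)\le3f+\sum_{t=1}^L\delta(s_{t-1},s_{t-1}\theta_t).
\end{equation}

Fix $t$, and write $s=s_{t-1}$. If $x$ is regular, then $sx=Py$ for some regular card $y$ of the same height as $x$, and $y$ does not depend on $\rho$. Thus $\eta(sx)=\eta(x)+1$. The arrows $x\to sx$ with $x$ regular therefore contain no cycle. They partition $V$ into $f$ paths, which do not depend on $\rho$. The set of last cards of these paths is $D$, and the set of first cards is $P(D)$.

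The remaining arrows $x\to P\rho x$ form a uniformly random bijection from last cards to first cards. In other words, $s$ permutes the $f$ paths uniformly at random. In particular $\E\,c(s)\le1+\log N$.

Each path contains at most one card of $A_t$. Erasing a fixed set of points from the cycles of a uniform permutation leaves a uniform permutation, so $s_{A_t}$ is uniform on $A_t$. Lemmas~\ref{lem:lift} and~\ref{lem:random} give
$$
\E\,\delta(s,s\theta_t)\le\|\theta_t\|+C|A_t|^{9/10}+2(1+\log N).
$$
By~\eqref{eq:trivial}, this also holds when $A_t$ is empty. By concavity, $\sum_t|A_t|^{9/10}\le L^{1/10}N^{9/10}\le 2N^{10/11}$. We conclude by taking expectations in~\eqref{eq:chain}.
\end{proof}

\subsection{The main theorem.}

For two permutations there is only one realisation, and it may have no useful height function. With repeated letters, we can choose the heights first and the realisation afterwards.

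\begin{theorem}[Main result]\label{thm:main}
For all $2\le k\le n$,
$$
\left\lfloor\frac n2\right\rfloor-1\;\le\; D_k(n)\;\le\;\frac n2+C\big(k^{1/3}n^{2/3}+n^{10/11}\big).
$$
In particular, $D_k(n)\sim n/2$ whenever $2\le k=o(n)$.
\end{theorem}
\begin{proof}
The lower bound, which is also contained in~\eqref{eq:binary}, follows from Lemma~\ref{lem:runs} applied to a sorted binary string and an alternating one.

For the upper bound, let $X$ and $Y$ be given, and let $n_a$ be the multiplicity of the letter $a$ in $\bar X$. Set
$$
L=\big\lceil\min\{(n/k)^{1/3},\,n^{1/11}\}\big\rceil .
$$
Cut each of $\bar X$ and $\bar Y$ into $\lceil N/L\rceil$ blocks of length at most $L$. Independently for each block, give its first position a uniform height in $\{1,\dots,L\}$, and give the next positions the next heights modulo $L$. In each word, the height then increases by exactly one from a position to the following one, except at no more than $2\lceil N/L\rceil$ positions.

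Let $X_{a,t}$ and $Y_{a,t}$ be the numbers of positions with letter $a$ and height $t$ in the two words. Each block contains at most one position of height $t$. So $X_{a,t}$ and $Y_{a,t}$ are sums of independent indicators, with mean $n_a/L$ and variance at most $n_a/L$. By the Cauchy--Schwarz inequality, the quantity $Z=\sum_{a,t}|X_{a,t}-Y_{a,t}|$ satisfies
$$
\E Z\le L\sum_a\sqrt{2n_a/L}\le\sqrt{2L(k+1)N}.
$$
Fix heights for which $Z$ is at most this value.

Match as many positions of $\bar X$ as possible with positions of $\bar Y$ having the same letter and the same height. This leaves $Z/2$ positions in each word, which we match by letter only. We obtain a realisation $(P,Q)$, and we give each card the height of its position in $\bar X$.

A card $x$ is regular unless its position in one of the two words is exceptional, or one of $x$ and $Qx$ was matched by letter only. Therefore
$$
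f\le4\lceil N/L\rceil+\sqrt{2L(k+1)N}\le C\big(k^{1/3}n^{2/3}+n^{10/11}\big).
$$
Since $\|P^{-1}Q\|\le N/2$, the theorem follows from Proposition~\ref{prop:layers}.
\end{proof}

\section{Two corollaries.}

\subsection{Sorting a permutation approximately.}

\begin{corollary}\label{cor:approx}
Let $1\le w\le n$ be an integer. Every arrangement of $1,\dots,n$ can be turned into one in which each entry is less than $w$ places away from its sorted position, with at most
$$
\frac n2+C\big(nw^{-1/3}+n^{10/11}\big)
$$
block transpositions. Some arrangements require at least $\lfloor n/2\rfloor-2w-1$ of them.
\end{corollary}
\begin{proof}
Give the entry $i$ the letter $\lceil i/w\rceil$, and sort the resulting string by Theorem~\ref{thm:main}.

For the lower bound, let $m=\lfloor n/2\rfloor$ and $S=\{1,\dots,m\}$, and start from an arrangement with $m$ runs of entries of $S$. At the end, all positions up to $m-w$ hold entries of $S$, and no position beyond $m+w$ does. There are then at most $2w+1$ runs, and Lemma~\ref{lem:runs} applies.
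\end{proof}

\subsection{Random strings.}

The distance between random strings over a fixed alphabet was investigated in~\cite{RSW}. Its order of magnitude $n/\log n$ comes from two standard arguments: counting the strings in a ball, and cutting the strings into words of logarithmic length. Theorem~\ref{thm:main}, applied to the large alphabet formed by these words, makes the two bounds meet.

\begin{corollary}\label{cor:random}
Fix a probability distribution $(p_a)$ on a finite alphabet, with all $p_a>0$ and with entropy $H=-\sum p_a\log p_a>0$. Let $X$ consist of $n$ independent letters with this distribution, and let $Y$ be a uniformly random rearrangement of $X$. Then, in probability,
$$
\frac{\log n}{n}\,d(X,Y)\longrightarrow\frac H2 .
$$
\end{corollary}
\begin{proof}
Fix $0<\varepsilon<1/2$. In this proof, implied constants may depend on $\varepsilon$ and on $(p_a)$.

We start with the lower bound. A string at distance at most $t$ from $X$ is determined by a permutation of $\{1,\dots,N\}$ which is a product of at most $2t$ cycles of length two. Such a permutation has at least $N-2t$ cycles. It can therefore be written as $(a_1\,b_1)\cdots(a_j\,b_j)$ with $j\le2t$ and $b_1<\dots<b_j$. For $2\le 2t\le N$, the number of these strings is thus at most
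$$
N^{2t}\sum_{j\le2t}\binom Nj\le\Big(\frac{eN^2}{2t}\Big)^{2t}.
$$
For $t=\lfloor(1-\varepsilon)Hn/(2\log n)\rfloor$, this is $e^{(1-\varepsilon+o(1))Hn}$. By the law of large numbers and Stirling's formula, $X$ has $e^{(1+o(1))Hn}$ rearrangements with probability tending to one. Hence $d(X,Y)>t$ with probability tending to one.

For the upper bound, note that the letters of $Y$ are also independent with distribution $(p_a)$. Let $\ell=\lfloor(1-2\varepsilon)\log n/H\rfloor$. Cut each string into $m=\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a remainder. Call a word $w$ of length $\ell$ \emph{typical} if its probability $p(w)$ is at least $n^{-(1-\varepsilon)}$. There are at most $n^{1-\varepsilon}$ typical words.

For a random block, $-\log p(w)$ is a sum of $\ell$ bounded independent variables, and its mean is at most $(1-2\varepsilon)\log n$. By Hoeffding's inequality, the block fails to be typical with probability at most $n^{-\gamma}$, for some constant $\gamma>0$. The numbers $X_w$ and $Y_w$ of blocks equal to $w$ are both binomial with parameters $m$ and $p(w)$, so
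$$
\E\sum_{w\text{ typical}}|X_w-Y_w|\le2\sum_{w\text{ typical}}\sqrt{m\,p(w)}\le2n^{1-\varepsilon/2}.
$$

Pair as many typical blocks of $X$ as possible with equal blocks of $Y$. By Markov's inequality, with probability tending to one only $o(n/\log n)$ letters lie outside the paired blocks. In each string we gather these letters at the end and sort them, with $o(n/\log n)$ moves. What precedes them can be read as a string of length $(1-o(1))m$ on at most $n^{1-\varepsilon}=o(m)$ letters. Theorem~\ref{thm:main} gives
$$
d(X,Y)\le\Big(\frac12+o(1)\Big)m=\frac{H+o(1)}{2(1-2\varepsilon)}\cdot\frac{n}{\log n}.
$$
Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\section{Small alphabets.}

\subsection{The Bafna--Pevzner bound is asymptotically exact.}

In the proof of Theorem~\ref{thm:main}, the realisation was chosen with no regard to its odd cycles. When the alphabet is small, an optimal realisation can be modified so that it acquires a good height function and keeps almost the same cycles. To do so, we take it apart and reglue it along cards that look alike. Regluing pieces according to finitely many types is also a basic tool for stable commutator length~\cite{Cal}.

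\begin{theorem}\label{thm:exact}
Let $n,k\ge2$. If $X$ is a string of length $n$ on at most $k$ letters and $Y$ is a rearrangement of $X$, then
$$
b(X,Y)\le d(X,Y)\le b(X,Y)+Cn\,\frac{\log k}{\log n}.
$$
\end{theorem}
\begin{proof}
Only the second inequality needs a proof. Let $\ell=\lfloor\log n/(16\log k)\rfloor$. If $\ell=0$, it follows from $d(X,Y)\le N$, so we assume $\ell\ge1$. Take a realisation $(P,Q)$ such that $\theta=P^{-1}Q$ satisfies $\|\theta\|=b(X,Y)$.

\smallskip\noindent\emph{Regluing.}
Cut each of $P$ and $Q$ into $m=\lceil N/\ell\rceil$ blocks of length at most $\ell$. A card has \emph{type} $(w,i,w',i')$ if it is the $i$-th card of a block of $P$ spelling $w$, and the $i'$-th card of a block of $Q$ spelling $w'$. There are at most $\ell^2(k+1)^\ell\le k^{4\ell}$ pairs $(w,i)$, and hence at most $k^{8\ell}\le\sqrt n$ types.

Let $\varphi$ be any permutation of the cards that preserves types. For $i<|w|$, the permutation $\varphi P$ maps the cards whose type begins with $(w,i)$ bijectively onto those whose type begins with $(w,i+1)$. If we cut $\varphi P$ after the $m$ cards with $i=|w|$, we therefore obtain $m$ paths that spell the blocks of $P$, with the same multiplicities. Joining them in the right order gives a cyclic order $P'$ which spells $\bar X$ and differs from $\varphi P$ on at most $m$ cards.

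In the same way we obtain a cyclic order $Q'$ which spells $\bar Y$ and differs from $\varphi Q$ on at most $m$ cards. Since $(\varphi P)^{-1}\varphi Q=\theta$, inequality~\eqref{eq:lip} gives
\begin{equation}\label{eq:newnorm}
\|P'^{-1}Q'\|\le b(X,Y)+2m .
\end{equation}

\smallskip\noindent\emph{Choosing the heights and $\varphi$.}
Let $L=\lceil n^{1/11}\rceil$. Divide each cycle of $\theta$, of length $j$ say, into $\lceil j/L\rceil$ \emph{pieces} of at most $L$ consecutive cards. Cycles of length at most $L$ remain whole, so there are at most $2N/L$ cards $x$ for which $\theta x$ lies in another piece than $x$. Independently for each piece, give all its cards the same uniform height in $\{1,\dots,L\}$.

Let $N_\lambda$ be the number of cards of type $\lambda$. For a residue $t$ modulo $L$, let $U_{\lambda,t}$ be the number of cards $y$ of type $\lambda$ with $\eta(y)\equiv t$, and let $W_{\lambda,t}$ be the number of those with $\eta(P^{-1}y)+1\equiv t$. Each of these numbers has the form $\sum_jm_j\xi_j$. Here $j$ runs over the pieces, the $\xi_j$ are independent indicators of mean $1/L$, and the integers $0\le m_j\le L$ have sum $N_\lambda$. Both numbers thus have mean $N_\lambda/L$ and variance at most $N_\lambda$.

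We can choose $\varphi$, preserving types, so that the congruence $\eta(\varphi y)\equiv\eta(P^{-1}y)+1$ fails for only $\frac12\sum_{\lambda,t}|U_{\lambda,t}-W_{\lambda,t}|$ cards $y$. Let $B$ be the set of cards $x$ such that $\eta(\varphi Px)\ne\eta(x)+1$. If $x\in B$, then either the congruence fails at $y=Px$, or $\eta(x)=L$. Hence
$$
\E|B|\le L\sum_\lambda\sqrt{N_\lambda}+\frac NL\le L\,n^{1/4}\sqrt N+\frac NL\le Cn^{10/11}.
$$
Fix heights for which $|B|\le Cn^{10/11}$.

\smallskip\noindent\emph{Conclusion.}
We have $\varphi Q=\varphi P\theta$. So a card $x$ is regular for $(P',Q')$ unless $x\in B$, or $\theta x\in B$, or $\theta x$ lies in another piece than $x$, or $x$ is one of the at most $2m$ cards on which $\varphi P$ or $\varphi Q$ was modified. Thus $f\le2|B|+2N/L+2m$. Proposition~\ref{prop:layers} and~\eqref{eq:newnorm} give
$$
d(X,Y)\le d(P',Q')\le b(X,Y)+C\big(m+n^{10/11}\big),
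$$
and both error terms are $O(n\log k/\log n)$.
\end{proof}

\subsection{Prescribed multiplicities.}

Let $D(n_1,\dots,n_k)$ be the largest distance between two strings in which each letter $a$ occurs $n_a$ times, where $n=n_1+\dots+n_k$. For a set $S$ of letters, let $n_S=\sum_{a\in S}n_a$. The quantity
$$
\Delta=\min_S|n-2n_S|
$$
measures how evenly the letters can be divided into two classes.

\begin{corollary}\label{cor:content}
For fixed $k\ge2$, we have
$$
\frac n2-\frac\Delta2-1\;\le\;D(n_1,\dots,n_k)\;\le\;\frac n2-\frac{\Delta}{12(k+1)^4}+O\Big(\frac n{\log n}\Big).
$$
In particular, $D(n_1,\dots,n_k)\sim n/2$ if and only if $\Delta=o(n)$.
\end{corollary}
\begin{proof}
For the lower bound, take $S$ with $n_S=(n-\Delta)/2$. Apply Lemma~\ref{lem:runs} to a string in which the letters of $S$ are consecutive, and one in which no two of them are adjacent.

For the upper bound, let $\kappa=k+1$ and $\mu=\lfloor(\Delta-2)/(2\kappa^3)\rfloor$. By Theorem~\ref{thm:exact}, it is enough to show that when $\mu\ge1$, every pair $(X,Y)$ has a realisation in which $P^{-1}Q$ has at least $j=\lfloor\mu/(3\kappa)\rfloor$ odd cycles.

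Form a directed multigraph with two vertices $a^+$ and $a^-$ for each letter $a$ of $\bar X$. Each occurrence of a factor $ab$ in $\bar Y$ gives a grey edge $a^+\to b^-$, and each occurrence of $ab$ in $\bar X$ gives a black edge $b^-\to a^+$. The indegree and outdegree of $a^\pm$ both equal the multiplicity of $a$.

We decompose this graph by repeatedly choosing a simple directed cycle and removing as many copies of it as possible. Each step exhausts one of the at most $2\kappa^2$ kinds of edges, so there are at most $2\kappa^2$ steps. Call a chosen cycle \emph{heavy} if at least $\mu$ copies of it were removed, and let $\Gamma$ be the union of the heavy cycles. The other cycles, counted with their copies, make at most $2\kappa^3\mu$ visits to vertices of the form $a^+$.

Suppose that every simple directed cycle of $\Gamma$ has an even number of grey edges. The same then holds for closed directed walks. The components of $\Gamma$ are strongly connected, so we can divide all the vertices into two classes in such a way that black edges of $\Gamma$ stay in a class and grey edges of $\Gamma$ change class. Along a heavy cycle, the vertices $a^+$ alternate between the two classes. Let $S$ be the set of letters $a\ne\#$ such that $a^+$ is in the first class. Then $|n-2n_S|\le2\kappa^3\mu+1<\Delta$, a contradiction.

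Hence $\Gamma$ contains a simple cycle $a_1^+\to b_1^-\to a_2^+\to\dots\to b_r^-\to a_1^+$ with $r\le\kappa$ odd. With indices taken modulo $r$, each factor $a_ib_i$ occurs at least $\mu$ times in $\bar Y$, and each factor $a_{i+1}b_i$ occurs at least $\mu$ times in $\bar X$. An occurrence overlaps at most three occurrences, itself included, and $3rj\le\mu$. So we can greedily select $j$ occurrences of each of these factors, pairwise disjoint within each word.

Divide the selected occurrences into $j$ groups, each with one occurrence of every factor. In each group, use new cards $x_1,y_1,\dots,x_r,y_r$, placing $x_iy_i$ on the occurrence of $a_ib_i$ in $\bar Y$, and $x_{i+1}y_i$ on the occurrence of $a_{i+1}b_i$ in $\bar X$. Complete this partial matching of equal letters to a realisation. Then $P^{-1}Qx_i=x_{i+1}$, so each group gives a cycle of odd length $r$.
\end{proof}

For example, with a fixed number of equally frequent letters, the diameter is asymptotic to $n/2$ exactly when this number is even.

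\begin{thebibliography}{EEKSW}

\bibitem[BP]{BP}
V.~Bafna and P.~A. Pevzner.
Sorting by transpositions.
\emph{SIAM J. Discrete Math.}, 11:224--240, 1998.

\bibitem[BFR]{BFR}
L.~Bulteau, G.~Fertin, and I.~Rusu.
Sorting by transpositions is difficult.
\emph{SIAM J. Discrete Math.}, 26:1148--1180, 2012.

\bibitem[Cal]{Cal}
D.~Calegari.
Stable commutator length is rational in free groups.
\emph{J. Amer. Math. Soc.}, 22:941--961, 2009.

\bibitem[Cha]{Cha}
G.~Chapuy.
A new combinatorial identity for unicellular maps, via a direct bijective approach.
\emph{Adv. in Appl. Math.}, 47:874--893, 2011.

\bibitem[CI]{CI}
D.~A. Christie and R.~W. Irving.
Sorting strings by reversals and by transpositions.
\emph{SIAM J. Discrete Math.}, 14:193--206, 2001.

\bibitem[EH]{EH}
I.~Elias and T.~Hartman.
A 1.375-approximation algorithm for sorting by transpositions.
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 3:369--379, 2006.

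\bibitem[EEKSW]{EEKSW}
H.~Eriksson, K.~Eriksson, J.~Karlander, L.~Svensson, and J.~W\"astlund.
Sorting a bridge hand.
\emph{Discrete Math.}, 241:289--300, 2001.

\bibitem[MWD]{MWD}
J.~Meidanis, M.~E. M.~T. Walter, and Z.~Dias.
Transposition distance between a permutation and its reverse.
In \emph{Proceedings of the 4th South American Workshop on String Processing}, 1997.

\bibitem[MM]{MM}
C.~Mira and J.~Meidanis.
Algebraic formalism for genome rearrangements (part 1).
Technical report, Institute of Computing, University of Campinas, 2005.

\bibitem[RSW]{RSW}
A.~J. Radcliffe, A.~D. Scott, and E.~L. Wilmer.
Reversals and transpositions over finite alphabets.
\emph{SIAM J. Discrete Math.}, 19:224--244, 2005.

\bibitem[SKRW]{SKRW}
L.~A.~G. Silva, L.~A.~B. Kowada, N.~R. Rocco, and M.~E. M.~T. Walter.
Twisted bracelets for sorting by transpositions: the transposition diameter of $S_{16}$.
arXiv:2609.17493, 2026.

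\bibitem[SKW]{SKW}
L.~A.~G. Silva, L.~A.~B. Kowada, and M.~E. M.~T. Walter.
A barrier for further approximating Sorting By Transpositions.
arXiv:2304.13996, 2023.

\end{thebibliography}

\end{document}
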